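# Sharp uniform inference with minimax test statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Specification and subvector tests in partially identified models often reject for large values of $T_n=\sqrt n\inf_\theta\sup_t v_n(\theta,t)$. Bootstraps that reproduce the limit law of $T_n$ owe their uniform validity to identification conditions such as a polynomial minorant. This paper finds the smallest critical value that a uniformly valid test can use when no such condition is imposed. It also constructs a bootstrap that attains this value up to an arbitrarily small slack. The bootstrap needs only a uniform central limit theorem. It is optimal at every distribution and along every drifting sequence, and the same holds for every Lipschitz functional of the moments, differentiable or not. For minimax statistics, a closed-form version re-solves the minimization after anchoring the sample criterion at a candidate parameter. In a broad class of smooth models, the sharp critical value is the largest local quantile over the identified set, whereas the limit law takes a minimum over that set. In this class, pointwise exactness and uniform validity are compatible if and only if the identified set is a singleton. When the minimizer and its Lagrange multiplier are unique, the test attains the local power envelope up to the slack.

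**Keywords:** partial identification; subvector inference; uniform validity; Lipschitz functionals; bootstrap

**JEL classification:** C12; C14; C15

## 1. Introduction

A family of moment restrictions is compatible with a distribution $P$ when some parameter value satisfies all of them. Write $v_P(\theta,t)$ for the violation of restriction $t$ at $\theta$, and $v_n$ for its sample analogue. The hypothesis and its natural statistic are

$$
H_0:\ \inf_{\theta\in R}\sup_{t\in\mathcal T}v_P(\theta,t)\le0,\qquad T_n=\sqrt n\inf_{\theta\in R}\sup_{t\in\mathcal T}v_n(\theta,t).\tag{1.1}
$$

Taking $R$ to be the whole parameter space $\Theta$ gives a specification test. Taking it to be a slice of $\Theta$ gives a subvector test.

Loh (2024) shows that, under regularity conditions, $T_n$ converges in law to $\inf_{a\in\Theta_{\mathrm I}}S_a(\mathbb G)$. Here $\Theta_{\mathrm I}$ is the identified set, $\mathbb G$ is a Gaussian process, and $S_a$ is a supremum over a contact set at $a$. He shows that the re-optimization bootstrap of Bugni, Canay and Shi (2017) and Hong and Li (2018) estimates this limit. It is uniformly valid if the criterion grows away from $\Theta_{\mathrm I}$ at a polynomial rate common to all distributions. He also gives an example, without uniform identification, in which no convergent critical value is both exact and uniformly valid.

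Such identification conditions restrict the unknown distribution and are hard to verify (Kaido, Molinari and Stoye, 2022). This leaves two questions. What should a researcher do who is unwilling to assume them, and how much must be given up? This paper answers both for the statistic $T_n$, and for any other Lipschitz function of sample moments.

The first result is a lower bound. To each sequence of distributions we attach a number $c^*$, the largest Gaussian quantile of $T_n$ over nearby null distributions. Theorem 3.1 shows that a test whose critical value falls below $c^*$ over-rejects, by an explicit amount.

The main result is that this bound can be attained. The *tilted bootstrap* maximizes a bootstrap quantile over small reweightings of the sample that nearly satisfy the null. It is uniformly valid under a uniform central limit theorem alone (Theorem 4.1). Along every sequence of distributions, its critical value is asymptotically at most $c^*$ plus an arbitrarily small slack (Theorem 4.2). Neither theorem assumes identification, smoothness, convexity, or the existence of a limit law for $T_n$.

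For the statistic (1.1), the maximization over reweightings can be replaced by a search over $\theta$. The resulting *anchored bootstrap* is valid under the same assumption and estimates no derivative. It is optimal whenever nearby distributions can move the moments freely enough (Proposition 4.2).

In smooth models the bound is explicit. Let $q_p$ denote the $p$-quantile. Under the conditions of Theorem 5.1,

$$
c^*=\sup_{a\in\Theta_{\mathrm I}}q_{1-\alpha}\big[S_a(\mathbb G)\big],\qquad\text{whereas the pointwise quantile is}\qquad c_0=q_{1-\alpha}\Big[\min_{a\in\Theta_{\mathrm I}}S_a(\mathbb G)\Big].
$$

Uniformity thus costs the gain from having several identified points, but not the gain from moving $\theta$ locally. The conflict in Loh's example arises whenever two identified points can each be isolated by a local perturbation.

The technical difficulty is that the nuisance parameter $\sqrt n\,v_P$ is infinite dimensional and cannot be estimated consistently. A sup-norm confidence band for it is too large, because it contains rough functions that no nearby distribution produces. The functions that nearby distributions do produce form the Cameron–Martin space of $\mathbb G$, which in infinite dimensions has probability zero. We use a thin neighborhood of a bounded ball in that space. This set captures the estimation error with high probability, uniformly over distributions, and the bootstrap estimates it consistently.

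**Related literature.** Maximizing a critical value over a confidence set for a nuisance parameter is due to Berger and Boos (1994) and Silvapulle (1996). McCloskey (2017) develops the idea for finite-dimensional local parameters with known limit laws. Laber and Murphy (2011) and Romano, Shaikh and Wolf (2014) use related bounds in specific problems. Resampling from reweighted data appears in DiCiccio and Romano (1990), and Namkoong (2026) uses reweighting for pointwise inference on nonsmooth functionals. What is new here is an infinite-dimensional confidence set for which the method is sharp, together with the matching lower bound.

For directionally differentiable functionals, Fang and Santos (2019) and Hong and Li (2018) obtain local or uniform size control under convexity conditions. The functional in (1.1) is not convex.

In moment inequality models, Bugni, Canay and Shi (2017) impose a linear minorant, and Bei (2024) replaces their re-optimization by local linearization. The closest relative of the anchored bootstrap is the calibrated projection of Kaido, Molinari and Stoye (2019), which also computes a critical level at each $\theta$. It uses estimated gradients inside a box that makes it conservative. Marcoux, Russell and Wan (2024) obtain validity under weak identification by sample splitting. Cox, Shi and Shimizu (2025) and Budanova and Mbakop (2026) treat linear models. Andrews and Mikusheva (2016) view the moment function as a functional nuisance parameter in equality models. To our knowledge, none of these papers determines the least valid critical value at irregular distributions.

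**Outline.** Section 2 gives examples. Section 3 sets up the model and proves the lower bound. Section 4 constructs the two bootstraps. Section 5 evaluates the bound in smooth models. Proofs are in Appendix A.

### 1.1 Notation

The space $\ell^\infty(\mathcal J)$ of bounded functions on a set $\mathcal J$ carries the supremum norm $\|\cdot\|$, and $d(z,A)$ is the distance from $z$ to a set $A$. The metric $d_{\mathrm{BL}}(U,V)$ is the supremum of $|\mathrm E g(U)-\mathrm E g(V)|$ over 1-Lipschitz $g$ with $|g|\le1$. For bootstrap processes it is computed conditionally on the data.

We write $Pf$ for $\int f\,dP$ and $q_p[W]=\inf\{x:\mathrm P(W\le x)\ge p\}$. The symbols $\mathrm P^*$ and $q_p^*$ denote probabilities and quantiles given the data. The standard normal distribution function is $\Phi$, and $z_p=\Phi^{-1}(p)$. We set $\sup\emptyset=-\infty$. All statistics are taken to be measurable.

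## 2. Examples

**Example 1 (Moment equalities and inequalities).** Let $g(X,\theta)\in\mathbb R^J$. The model requires some coordinates to have nonpositive mean and the others to have mean zero. Let $f_{\theta,t}$ run over all coordinates of $g(\cdot,\theta)$ and the negatives of the equality coordinates, and set $v_P(\theta,t)=Pf_{\theta,t}$. If $R$ is a level set of a function of $\theta$, then (1.1) tests a value of that function. Neither $g$ nor the function need be smooth.

**Example 2 (Nonparametric instrumental variables).** Let $f_{\theta,t}=t(Z)(Y-\theta(W))$. Here $\theta$ ranges over a smoothness class with shape restrictions, and $t$ over a symmetric class of instruments. Uniform identification fails if the instruments may be arbitrarily weak. The convex losses in Loh (2024) fit the same form, with $t$ ranging over the supporting affine functions of the loss.

**Example 3 (Other Lipschitz functionals).** Let $\psi$ be any 1-Lipschitz function of the moments, and test $\psi(v_P)\le\psi_0$ with $\sqrt n(\psi(v_n)-\psi_0)$. After rescaling, this covers the value of the best policy in a class, the value of a zero-sum game, and the difference between the minimal violations of two models.

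## 3. Model and the least valid critical value

Let $X_1,\dots,X_n$ be i.i.d. from a distribution $P$ in a class $\mathcal P$, with empirical distribution $\widehat P_n$. Let $\{f_j:j\in\mathcal J\}$ be measurable functions with a finite envelope. Set $v_P(j)=Pf_j$, assumed bounded in $j$, and $v_n=v_{\widehat P_n}$. In (1.1), $\mathcal J=\Theta\times\mathcal T$.

Write $\sigma_P(j)$ and $\rho_P(j,k)$ for the standard deviations of $f_j$ and $f_j-f_k$. With independent standard normal multipliers $\xi_i$, define

$$
\mathbb V_n=\sqrt n\,(v_n-v_P),\qquad \mathbb V_n^*(j)=\frac1{\sqrt n}\sum_{i=1}^n\xi_i\big(f_j(X_i)-v_n(j)\big).
$$

**Assumption 3.1.**

1. For each $P\in\mathcal P$ there is a tight centered Gaussian element $\mathbb G_P$ of $\ell^\infty(\mathcal J)$ with covariance $\mathrm{Cov}_P(f_j,f_k)$. Uniformly in $P$, $d_{\mathrm{BL}}(\mathbb V_n,\mathbb G_P)\to0$, and $d_{\mathrm{BL}}(\mathbb V_n^*,\mathbb G_P)\to0$ in probability.
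2. For each $\delta>0$ there is $N(\delta)<\infty$ such that every $(\mathcal J,\rho_P)$ has a $\delta$-net of at most $N(\delta)$ points. As $\delta\downarrow0$,
$$\omega(\delta)\equiv\sup_{P\in\mathcal P}\mathrm E\sup_{\rho_P(j,k)\le\delta}|\mathbb G_P(j)-\mathbb G_P(k)|\to0.$$
3. The squares $(f_j-Pf_j)^2$ are uniformly integrable over $j\in\mathcal J$ and $P\in\mathcal P$.

This is the usual uniform Donsker condition. Entropy and moment conditions that imply it are in van der Vaart and Wellner (1996, §2.8) and Belloni et al. (2017, Appendix B). It places no restriction on the shape of $v_P$.

Let $\Psi_n:\ell^\infty(\mathcal J)\to\mathbb R$ be any sequence of 1-Lipschitz maps. The hypothesis and statistic are

$$
H_0:\ \Psi_n(\sqrt n\,v_P)\le0,\qquad T_n=\Psi_n(\sqrt n\,v_n).
$$

The *minimax case* is $\Psi_n(z)=\inf_{\theta\in R_n}\sup_t z(\theta,t)$, with nonempty $R_n\subseteq\Theta$. Since $(R_n)$ is arbitrary, the results are uniform over tested values and yield confidence sets by inversion. Example 3 has $\Psi_n(z)=\sqrt n(\psi(z/\sqrt n)-\psi_0)$.

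Fix $\alpha\in(0,1)$. We call a sequence of tests $\varphi_n$ *uniformly valid* if

$$
\mathrm{Size}(\varphi)\equiv\lim_{\eta\downarrow0}\limsup_{n\to\infty}\ \sup\big\{\mathrm E_P\varphi_n:\ P\in\mathcal P,\ \Psi_n(\sqrt n\,v_P)\le\eta\big\}\le\alpha.\tag{3.1}
$$

This is slightly stronger than the usual definition, because it treats violations of order $o(n^{-1/2})$ as null. Proposition 3.1 removes the difference in Example 1.

For a mean-zero function $u$, let $h_u(j)=P(uf_j)$. Reweighting $P$ by $1+u/\sqrt n$ adds $h_u$ to $\sqrt n\,v_P$. Define

$$
\begin{aligned}
K_P&=\{h_u:\ Pu=0,\ Pu^2\le1\},\\
L_P&=\{h:\ |h(j)|\le\sigma_P(j),\ |h(j)-h(k)|\le\rho_P(j,k)\text{ for all }j,k\}.
\end{aligned}
$$

Both sets are convex and symmetric. Cauchy–Schwarz gives $K_P\subseteq L_P$, and $L_P$ is compact by Arzelà–Ascoli. The set $K_P$ is the unit ball of the Cameron–Martin space $H_P=\bigcup_\kappa\kappa K_P$, and the closure $\overline H_P$ is the support of $\mathbb G_P$ (Bogachev, 1998).

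Now fix any sequence $(P_n)$ in $\mathcal P$, and a number $\bar\sigma>0$ with $\sigma_{P_n}(j)\le\bar\sigma$ for all $n$ and $j$. Write $\mu_n=\sqrt n\,v_{P_n}$. For $B\in\{K,L\}$, define

$$
\begin{aligned}
c_{B,n}(\kappa,\eta)&=\sup\big\{q_{1-\alpha}[\Psi_n(\mu_n+h+\mathbb G_{P_n})]:\ h\in\kappa B_{P_n},\ \Psi_n(\mu_n+h)\le\eta\big\},\\
c_B(\eta)&=\sup_{\kappa}\limsup_{n\to\infty}c_{B,n}(\kappa,\eta),\qquad c_B=\lim_{\eta\downarrow0}c_B(\eta),\qquad c^*=c_K.
\end{aligned}\tag{3.2}
$$

Thus $-\infty\le c^*\le c_L<\infty$.

Call $(P_n)$ *interior* if there is $r>0$ such that, for every $n$, $\mathcal P$ contains each $Q$ with $|dQ/dP_n-1|\le r$. This holds, for instance, if $\mathcal P$ is defined by a bound on a moment of the envelope and $(P_n)$ satisfies a strictly smaller bound.

**Theorem 3.1 (Lower bound).** *Let Assumption 3.1 hold, let $(P_n)$ be interior, and let $c<c^*$. Suppose that tests $\varphi_n$ asymptotically reject whenever $T_n>c$, in the sense that*

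$$
\mathrm E_{P_n}\big[(1-\varphi_n)\mathbf 1\{T_n>c\}\big]\to0.\tag{3.3}
$$

*Then*

$$
\mathrm{Size}(\varphi)\ \ge\ \Phi\Big(z_\alpha+\frac{c^*-c}{\bar\sigma}\Big)\ >\ \alpha.
$$

The tests may be of any form. In particular, if a uniformly valid critical value converges in $P_n$-probability to a constant, that constant is at least $c^*$.

**Proposition 3.1.** *In Example 1, let Assumption 3.1 hold, and suppose that the eigenvalues of $\mathrm{Var}_{P_n}g(X,\theta)$ are bounded away from zero over $n$ and $\theta$. Then Theorem 3.1 holds with size computed over the exact null, that is, with $\eta=0$ in (3.1). Moreover, $c_K(\eta)\le c^*+C\eta$, where $C$ depends only on $J$, the eigenvalue bound and Assumption 3.1(3).*

## 4. A bootstrap that attains the bound

Fix a slack $\varepsilon\in(0,1]$ and a first-step level $\beta\in(0,\alpha)$. Let $\widehat K_n$, $\widehat L_n$, $\widehat\sigma_n$ and $\widehat\rho_n$ be the objects of Section 3 evaluated at $\widehat P_n$. For $B\in\{K,L\}$, choose a radius and a critical value by

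$$
\widehat\kappa=\min\big\{k\in\{1,2,\dots\}:\ \mathrm P^*\big(d(\mathbb V_n^*,k\widehat B_n)>\varepsilon\big)\le\beta\big\},\tag{4.1}
$$

$$
\widehat c_n^{\,B}=2\varepsilon+\sup\big\{q^*_{1-\alpha+\beta}[\Psi_n(\sqrt n\,v_n+h+\mathbb V_n^*)]:\ h\in\widehat\kappa\widehat B_n,\ \Psi_n(\sqrt n\,v_n+h)\le2\varepsilon\big\}.\tag{4.2}
$$

The test rejects when $T_n>\widehat c_n^{\,B}$. The case $B=K$ is the **tilted bootstrap**. Adding $h\in\widehat\kappa\widehat K_n$ to $\mathbb V_n^*$ is the same as giving the multipliers a mean vector of Euclidean length at most $\widehat\kappa$.

**Theorem 4.1 (Uniform validity).** *Under Assumption 3.1, for $B\in\{K,L\}$,*

$$
\limsup_{n\to\infty}\ \sup\big\{\mathrm P_P(T_n>\widehat c_n^{\,B}):\ P\in\mathcal P,\ \Psi_n(\sqrt n\,v_P)\le\varepsilon/4\big\}\le\alpha.
$$

*This remains true if the constraint in (4.2) is made strict.*

**Theorem 4.2 (Attainment).** *Let Assumption 3.1 hold, let $(P_n)$ be any sequence in $\mathcal P$, and put $s(\beta)=\bar\sigma(z_{1-\alpha+\beta}-z_{1-\alpha})$. Then, for $B\in\{K,L\}$,*

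$$
\mathrm P_{P_n}\big(\widehat c_n^{\,B}>c\big)\to0\qquad\text{for every }c>c_B(3\varepsilon)+2\varepsilon+s(\beta).
$$

*For $B=K$, this threshold decreases to $c^*$ as $\varepsilon,\beta\downarrow0$.*

Theorems 3.1, 4.1 and 4.2 together give the main conclusion.

**Corollary 4.1.** *Under Assumption 3.1, for every interior sequence,*

$$
c^*=\inf\{c:\ \text{some uniformly valid test satisfies (3.3)}\}.
$$

*The tilted bootstrap, which does not depend on the sequence, approaches this infimum as $\varepsilon,\beta\downarrow0$.*

The sequence may drift toward weak identification, singular gradients, or any failure of a constraint qualification. Under the conditions of Proposition 3.1, the gap to $c^*$ is $O(\varepsilon+\beta)$, with a constant that does not depend on the identification regime.

**Remark 4.1 (Consistency).** The Lipschitz property gives $\widehat c_n^{\,B}\le4\varepsilon+q^*_{1-\alpha+\beta}[\|\mathbb V_n^*\|]$, which is bounded in probability uniformly over $\mathcal P$. Power therefore tends to one whenever $\Psi_n(\mu_n)\to\infty$.

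### 4.1 The anchored bootstrap

In the minimax case $\Psi_n$ is monotone, so the least favorable $h\in\widehat\kappa\widehat L_n$ can be written down. Call $a\in R_n$ an *anchor* if

$$
\sqrt n\,v_n(a,t)\le2\varepsilon+\widehat\kappa\,\widehat\sigma_n(a,t)\quad\text{for all }t\in\mathcal T.
$$

Here $\widehat\kappa$ is given by (4.1) with $B=L$. By Lemma A.6, it is the least $k$ for which, with bootstrap probability at least $1-\beta$,

$$
|\mathbb V_n^*(j)|\le k\widehat\sigma_n(j)+\varepsilon\quad\text{and}\quad|\mathbb V_n^*(j)-\mathbb V_n^*(j')|\le k\widehat\rho_n(j,j')+2\varepsilon\quad\text{for all }j,j'.
$$

For each anchor, define a shift and a bootstrap draw by

$$
\begin{aligned}
\widehat h_a(\theta,t)&=\min\Big\{\widehat\kappa\,\widehat\sigma_n(\theta,t),\ \inf_{t'\in\mathcal T}\big[2\varepsilon-\sqrt n\,v_n(a,t')+\widehat\kappa\,\widehat\rho_n\big((\theta,t),(a,t')\big)\big]\Big\},\\
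Z_n^*(a)&=\inf_{\theta\in R_n}\sup_{t\in\mathcal T}\big[\sqrt n\,v_n(\theta,t)+\widehat h_a(\theta,t)+\mathbb V_n^*(\theta,t)\big].
\end{aligned}
$$

The **anchored bootstrap** uses the critical value

$$
\widehat c_n^{\,A}=2\varepsilon+\sup_{\text{anchors }a}q^*_{1-\alpha+\beta}[Z_n^*(a)].
$$

**Proposition 4.1.** *In the minimax case, $\widehat c_n^{\,A}$ lies between $\widehat c_n^{\,L}$ and its version with a strict constraint. Hence Theorems 4.1 and 4.2 hold for $\widehat c_n^{\,A}$, with $B=L$.*

At $\theta=a$, the shift removes violations and performs moment selection. Away from $a$, it penalizes movement of $\theta$ in proportion to the standard deviation of the resulting change in the moments. The minimization is re-solved at the full scale $\sqrt n$, so there is no step size to choose.

An inexact minimization over $\theta$ in $Z_n^*(a)$ only raises the critical value and preserves validity. The search over anchors, by contrast, must be global.

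Call $P$ *saturated* if $L_P\subseteq\overline H_P$.

**Proposition 4.2.** *Let Assumption 3.1 hold, and suppose that the covariance functions of $\mathbb G_{P_n}$ converge uniformly to that of $\mathbb G_P$ for a saturated $P\in\mathcal P$. Then $c_L=c^*$, so the anchored bootstrap is optimal in the sense of Corollary 4.1. Each of the following implies that $P$ is saturated.*

1. *$\mathcal T$ is finite, $f_{\theta,t}(x)=g_t(x)-\pi_t(\theta)$, and $\mathrm{Var}_P\,g(X)$ is nonsingular.*
2. *$\mathcal J$ is a compact metric space, $j\mapsto f_j$ is continuous into $L^2(P)$, and $\int f_j\,d\nu(j)$ is nonconstant for every nonzero finite signed measure $\nu$. In this case $\overline H_P=C(\mathcal J)$.*

Case 1 covers models that compare observed frequencies with arbitrary nonlinear bounds $\pi_t(\theta)$. Case 2 says that no linear combination of the restrictions is free of noise.

## 5. The bound in smooth models

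This section considers the minimax case with $R_n=\Theta$ and a fixed $P\in\mathcal P$. Write $\Psi$, $v$ and $\mathbb G$ for $\Psi_n$, $v_P$ and $\mathbb G_P$. The following assumption is used only to evaluate $c^*$ at $P$. The validity of the tests does not depend on it.

**Assumption 5.1.**

1. $\Theta$ is a compact convex subset of a normed space, $\mathcal T$ is a compact metric space, and $(\theta,t)\mapsto f_{\theta,t}$ is continuous into $L^2(P)$.
2. There are linear functionals $D_{\theta;t}v$ such that $D_{\theta;t}v(\theta'-\theta)$ is the right derivative of $s\mapsto v(\theta+s(\theta'-\theta),t)$ at zero. This derivative is continuous in $(\theta,\theta',t)$.
3. $\Psi(v)=0$, so that $P$ lies on the boundary of the null.

Let $\Theta_{\mathrm I}=\{\theta:\sup_tv(\theta,t)=0\}$. For $a\in\Theta_{\mathrm I}$, let $\mathcal T_0(a)=\{t:v(a,t)=0\}$ be the binding set. The contact set $\mathcal K(a)$ consists of the Lagrange multipliers at $a$. These are the probability measures $\lambda$ on $\mathcal T_0(a)$ with $\int D_{a;t}v(\theta'-a)\,d\lambda(t)\ge0$ for all $\theta'\in\Theta$. For continuous $z$, define

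$$
S_a(z)=\sup_{\lambda\in\mathcal K(a)}\int z(a,t)\,d\lambda(t)=\inf_{\tau\ge0,\ \theta'\in\Theta}\ \max_{t\in\mathcal T_0(a)}\big[z(a,t)+\tau D_{a;t}v(\theta'-a)\big].\tag{5.1}
$$

The second equality is the minimax theorem of Sion (1958). Lemma A.2 shows that $\mathcal K(a)$ is nonempty.

**Definition 5.1.** A point $a\in\Theta_{\mathrm I}$ is *exposed* if some $e_a\in\overline H_P$ satisfies $e_a(a,\cdot)=0$ and $\min_te_a(b,t)>0$ for all $b\in\Theta_{\mathrm I}\setminus\{a\}$.

In words, local perturbations of $P$ can keep $a$ feasible while excluding the other identified points. A singleton is always exposed. In case 2 of Proposition 4.2 every point is exposed, with $e_a(\theta,t)$ equal to the distance from $\theta$ to $a$.

**Theorem 5.1.** *Let Assumptions 3.1 and 5.1 hold, and set $\bar c=\sup_{a\in\Theta_{\mathrm I}}q_{1-\alpha}[S_a(\mathbb G)]$.*

*(a) For every $\eta>0$, $c_L(\eta)\le\bar c+\eta$. Hence $c^*\le c_L\le\bar c$.*

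*Suppose in addition that (i) $v(\cdot,t)$ is convex for every $t$, or (ii) $\mathcal K(a)$ is a singleton for every $a\in\Theta_{\mathrm I}$. Then $T_n$ converges in law to $\min_{a\in\Theta_{\mathrm I}}S_a(\mathbb G)$. Let $c_0$ be the $(1-\alpha)$-quantile of this limit.*

*(b) For every exposed $a$, $c^*\ge q_{1-\alpha}[S_a(\mathbb G)]$. If all points of $\Theta_{\mathrm I}$ are exposed, then $c^*=c_L=\bar c$.*

*(c) If $\Theta_{\mathrm I}$ has two exposed points, then $c^*>c_0$.*

Part (a) needs no constraint qualification. The limit law is that of Loh (2024, Theorem 3.1), and case (ii) follows the argument of Gauvin and Dubeau (1982). We include a short proof of it because (b) and (c) rely on the same steps.

Suppose that $P$ is interior, that (i) or (ii) holds, and that all identified points are exposed. If $\Theta_{\mathrm I}$ is a singleton, then $c^*=c_0$, and both bootstraps are uniformly valid and exact at $P$ up to the slack. Otherwise, every critical value that converges to $c_0$ fails to be uniformly valid. This includes the re-optimization bootstrap wherever it is consistent. The uniformity theorems for that bootstrap avoid the conclusion because their identification conditions exclude distributions contiguous to $P$.

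At regular points, the optimality extends from critical values to the power of all tests.

**Corollary 5.1 (Power envelope).** *Let Assumptions 3.1 and 5.1 hold with $P$ interior, $\Theta_{\mathrm I}=\{a\}$ and $\mathcal K(a)=\{\lambda\}$. Suppose that $f_\lambda=\int f_{a,t}\,d\lambda(t)$ has variance $\sigma^2>0$. Let $dQ_n=(1+u/\sqrt n)\,dP$ with $u$ bounded, $Pu=0$ and $\Delta=P(uf_\lambda)>0$. Every uniformly valid test satisfies*

$$
\limsup_n\mathrm E_{Q_n}\varphi_n\le\Phi(\Delta/\sigma-z_{1-\alpha}).
$$

*The tilted and anchored tests satisfy*

$$
\liminf_n\mathrm E_{Q_n}\varphi_n\ge\Phi\big((\Delta-5\varepsilon-s(\beta))/\sigma-z_{1-\alpha}\big).
$$

### 5.1 Examples revisited

*Example 1 (continued).* Kaido, Molinari and Stoye (2022) observe that the minorant of Bugni, Canay and Shi (2017) excludes identified sets with smooth boundaries, and they ask whether it can be relaxed. Their example tests $\theta_2=1$ under $\theta_1^2+\theta_2^2\le\mathrm EX$, with $\mathrm EX=1$. Corollary 5.1 covers it, since it requires no growth rate. The anchored test is efficient there up to the slack, and it is valid without any minorant.

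Next take the single inequality $f_\theta=(1-\theta)X_1+\theta X_2$ on $[0,1]$, with $X\sim N(0,I_2)$ and $\alpha<1/4$. This is the counterexample of Loh (2024, Appendix F). Both endpoints are exposed, so $c^*=z_{1-\alpha}$, whereas $c_0=z_{1-\sqrt\alpha}$. At $\alpha=0.05$ these are $1.645$ and $0.760$. By Theorem 3.1, a critical value converging to $c_0$ has size at least $\sqrt\alpha\approx0.22$.

*Example 2 (continued).* Suppose that $\Theta$ is convex and compact in the supremum norm, and that the instruments are uniformly bounded and compact in $L^2(P)$. Then $v$ is affine in $\theta$, and Theorem 5.1 applies under the null. Wherever exactly one function in $\Theta$ satisfies the restrictions, the anchored test is exact up to the slack. It is also uniformly valid, with no bound on ill-posedness or instrument strength.

## 6. Conclusion

For a Lipschitz function of sample moments, uniform validity requires only a uniform central limit theorem. The least valid critical value is $c^*$, and one bootstrap approaches it in every identification regime. For minimax statistics, the anchored bootstrap gives a closed-form procedure that needs no minorant condition.

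The results have three limits. Sharpness concerns the critical value for a given statistic and holds up to the slack, so other statistics may be more powerful at irregular distributions. The analysis covers means of i.i.d. data over a fixed Donsker class. Finally, the paper reports no simulations, and the finite-sample choice of $\varepsilon$ and $\beta$ remains to be studied.

## Appendix A. Proofs

**Additional notation.** Write $\mathbb G_n=\mathbb G_{P_n}$, $B_n=B_{P_n}$ and $p=1-\alpha+\beta$. Let $F$ be 1-Lipschitz and $\eta\in(0,1]$. Applying the definition of $d_{\mathrm{BL}}$ to $\min\{\eta,(F-x)^+\}$ gives

$$
\mathrm P(F(U)>x+\eta)\le\mathrm P(F(V)>x)+d_{\mathrm{BL}}(U,V)/\eta.\tag{A.1}
$$

Consequently, if $d_{\mathrm{BL}}(U,V)\le\gamma\eta$, then for all such $F$ and all $r\in(\gamma,1)$,

$$
q_{r-\gamma}[F(U)]\le q_r[F(V)]+\eta.\tag{A.2}
$$

### A.1 Proof of Theorem 3.1

Fix $c'\in(c,c^*)$ and $\eta\in(0,1]$ with $2\eta<c'-c$. By (3.2), there are $\kappa$, a subsequence, and mean-zero functions $u_n$ with $P_nu_n^2\le\kappa^2$ such that $F_n(z)=\Psi_n(\mu_n+h_{u_n}+z)$ satisfies

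$$
F_n(0)\le\eta,\qquad\mathrm P(F_n(\mathbb G_n)>c')>\alpha.
$$

Let $\tilde u_n$ be $u_n\mathbf 1\{|u_n|\le M\}$ minus its mean. By Cauchy–Schwarz,

$$
\|h_{\tilde u_n}-h_{u_n}\|^2\le\kappa^2\sup_jP_n\big[(f_j-P_nf_j)^2\mathbf 1\{|u_n|>M\}\big].
$$

Since $P_n(|u_n|>M)\le\kappa^2/M^2$, Assumption 3.1(3) gives an $M$ for which $\|h_{\tilde u_n}-h_{u_n}\|\le\eta$ for all $n$.

Let $dQ_n=(1+\tilde u_n/\sqrt n)\,dP_n$. Then $\sqrt n\,v_{Q_n}=\mu_n+h_{\tilde u_n}$, so $\Psi_n(\sqrt n\,v_{Q_n})\le2\eta$. Under $Q_n$ we have $T_n\ge F_n(\mathbb V_n)-\eta$. Lemma A.1, (A.1) and Lemma A.4 give

$$
\mathrm P_{Q_n}(T_n>c)\ge\mathrm P(F_n(\mathbb G_n)>c+2\eta)-o(1)\ge\Phi\Big(z_\alpha+\frac{c'-c-2\eta}{\bar\sigma}\Big)-o(1).
$$

By Lemma A.1, (3.3) also holds under $Q_n$. The same lower bound therefore applies to $\mathrm E_{Q_n}\varphi_n$. Let $\eta\downarrow0$ and then $c'\uparrow c^*$. ∎

**Lemma A.1.** *Let Assumption 3.1 hold and $(P_n)$ be interior. Let $dQ_n=(1+u_n/\sqrt n)\,dP_n$, where $P_nu_n=0$ and $|u_n|\le C$. Then $Q_n\in\mathcal P$ for large $n$. If statistics $W_n\in[0,1]$ satisfy $\mathrm E_{P_n}W_n\to0$, then $\mathrm E_{Q_n}W_n\to0$. Under $Q_n$, the process $\mathbb V_n=\sqrt n(v_n-v_{Q_n})$ satisfies $d_{\mathrm{BL}}(\mathbb V_n,\mathbb G_n)\to0$.*

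*Proof.* The first claim follows from the definition of an interior sequence. The likelihood ratio of the sample has second moment at most $(1+C^2/n)^n\le e^{C^2}$. Cauchy–Schwarz then gives the second claim.

Since $\mathrm{Var}_Qf=\min_xQ(f-x)^2$, every $f\in L^2(P_n)$ satisfies $|\mathrm{Var}_{Q_n}f-\mathrm{Var}_{P_n}f|\le Cn^{-1/2}\mathrm{Var}_{P_n}f$. Hence $\rho_{Q_n}\le2\rho_{P_n}$ for large $n$, and the two covariance functions differ by $o(1)$ uniformly.

Approximate $\mathbb G_{Q_n}$ and $\mathbb G_n$ by their values on a $\delta$-net for $\rho_{P_n}$. The resulting Gaussian vectors have dimension at most $N(\delta)$ and bounded covariance matrices that differ by $o(1)$. Thus $d_{\mathrm{BL}}(\mathbb G_{Q_n},\mathbb G_n)\le\omega(2\delta)+\omega(\delta)+o(1)$. Let $\delta\downarrow0$ and apply Assumption 3.1(1) at $Q_n$. ∎

### A.2 Proof of Proposition 3.1

Fix $n$ and $\theta$, and let $Y=g(X,\theta)-P_ng(\cdot,\theta)$. The set $\{P_n(wY):|w|\le1\}$ is compact and convex, with support function $y\mapsto P_n|y^\top Y|$.

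Let $\underline e$ be the eigenvalue bound. Uniform integrability gives an $M$, free of $n$ and $\theta$, such that for all unit vectors $y$,

$$
M\,P_n|y^\top Y|\ge P_n\big[(y^\top Y)^2\mathbf 1\{|y^\top Y|\le M\}\big]\ge\underline e/2.
$$

The set therefore contains a ball of fixed radius. After centering $w$, every $b\in\mathbb R^J$ equals $P_n[wg(\cdot,\theta)]$ for some mean-zero $w$ with $|w|\le C_1|b|$.

Suppose that $z=\mu_n+h_u$ has $\Psi_n(z)\le\eta$. Choose $\theta\in R_n$ with $\max_tz(\theta,t)\le2\eta$. Set $b_l=-z(\theta,l)^+$ for inequalities and $b_l=-z(\theta,l)$ for equalities. The corresponding $w$ satisfies

$$
|w|\le C_2\eta,\qquad\|h_w\|\le C\eta,\qquad\Psi_n(z+h_w)\le0.
$$

This gives $c_K(\eta)\le c_K(\eta')+C\eta$ for every $\eta'>0$, which proves the second claim.

For the first claim, add such a $w$ to $\tilde u_n$ in the proof of Theorem 3.1. This puts $Q_n$ in the exact null and moves $\sqrt n\,v_{Q_n}$ by $O(\eta)$. The rest of that proof applies with $2\eta$ replaced by a fixed multiple of $\eta$. ∎

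### A.3 Proof of Theorem 4.1

Let $\eta=\varepsilon/4$. It suffices to consider a sequence or subsequence $(P_n)$ with $\Psi_n(\mu_n)\le\eta$. Fix a small $\gamma>0$. Let $k_n$ be the least positive integer with

$$
\mathrm P\big(d(\mathbb G_n,k_nB_n)>\varepsilon+\eta\big)\le\beta+\gamma.
$$

By Lemma A.7(a), $k_n$ is bounded.

If $k_n>1$, the displayed probability exceeds $\beta+\gamma$ at $k_n-1$. By (A.1) and Lemma A.7(b), the condition in (4.1) then fails at $k_n-1$ with probability tending to one. Since the sets $k\widehat B_n$ are nested, $\mathrm P(\widehat\kappa\ge k_n)\to1$. The same two results give

$$
\mathrm P\big(d(\mathbb V_n,k_n\widehat B_n)\ge\varepsilon+2\eta\big)\le\beta+\gamma+o(1).
$$

The set $\widehat B_n$ is symmetric. So, outside an event of probability at most $\beta+\gamma+o(1)$, some $h\in\widehat\kappa\widehat B_n$ satisfies

$$
\|\sqrt n\,v_n+h-\mu_n\|=\|\mathbb V_n+h\|<\varepsilon+2\eta.
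$$

This $h$ is strictly feasible in (4.2), because $\Psi_n(\sqrt n\,v_n+h)<\varepsilon+3\eta<2\varepsilon$.

Let $F_n(z)=\Psi_n(\mu_n+z)$, and let $x_n=q_{p-\gamma}[F_n(\mathbb G_n)]$, which is nonrandom. By (A.2), outside a further event of vanishing probability,

$$
\widehat c_n^{\,B}\ge2\varepsilon-(\varepsilon+2\eta)+q_p^*[F_n(\mathbb V_n^*)]\ge\varepsilon-3\eta+x_n=x_n+\eta.
$$

Finally, $T_n=F_n(\mathbb V_n)$, so (A.1) gives $\mathrm P(T_n>x_n+\eta)\le\alpha-\beta+\gamma+o(1)$. The rejection probability is therefore at most $\alpha+2\gamma+o(1)$. Let $\gamma\downarrow0$. ∎

### A.4 Proof of Theorem 4.2

By Lemma A.7(a), there is an integer $k_1$ with $\mathrm P(d(\mathbb G_n,k_1B_n)>\varepsilon/3)\le\beta/2$ for all $n$. By (A.1) and Lemma A.7(b), $\mathrm P(\widehat\kappa\le k_1)\to1$.

Fix $\gamma>0$ and $\eta\in(0,\varepsilon/3)$ with $p+\eta<1$. By the same results, there is $k_2$ such that the following hold together with probability at least $1-\gamma-o(1)$:

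- $d(\mathbb V_n,k_2B_n)<\eta$;
- $d(h,k_1B_n)<\eta$ for every $h\in\widehat\kappa\widehat B_n$;
- $d_{\mathrm{BL}}(\mathbb V_n^*,\mathbb G_n)\le\eta^2$.

On this event, let $h$ be feasible in (4.2). By convexity of $B_n$, some $h'\in(k_1+k_2)B_n$ satisfies

$$
\|(\sqrt n\,v_n+h)-(\mu_n+h')\|\le2\eta.
$$

Hence $\Psi_n(\mu_n+h')\le3\varepsilon$, so $h'$ is feasible in (3.2). By (A.2) and Lemma A.4,

$$
\begin{aligned}
q_p^*[\Psi_n(\sqrt n\,v_n+h+\mathbb V_n^*)]&\le q_{p+\eta}[\Psi_n(\mu_n+h'+\mathbb G_n)]+3\eta\\
&\le c_{B,n}(k_1+k_2,3\varepsilon)+\bar\sigma(z_{p+\eta}-z_{1-\alpha})+3\eta.
\end{aligned}
$$

Here $h'$ is held fixed when the Gaussian quantile is computed. Its dependence on the data causes no difficulty, because (A.2) holds for all 1-Lipschitz maps at once.

The last bound does not depend on $h$, and $\limsup_nc_{B,n}(k_1+k_2,3\varepsilon)\le c_B(3\varepsilon)$. For small enough $\eta$, it follows that $\limsup_n\mathrm P(\widehat c_n^{\,B}>c)\le\gamma$. Let $\gamma\downarrow0$. ∎

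### A.5 Proofs of Propositions 4.1 and 4.2

*Proof of Proposition 4.1.* Let $a$ be an anchor. Apply Lemma A.5 with $E=\{a\}\times\mathcal T$ and $b=2\varepsilon-\sqrt n\,v_n$. It shows that $\widehat h_a$ is the largest $h\in\widehat\kappa\widehat L_n$ with

$$
\sqrt n\,v_n(a,t)+h(a,t)\le2\varepsilon\quad\text{for all }t.\tag{A.3}
$$

So $\widehat h_a$ is feasible in (4.2), and $\widehat c_n^{\,A}\le\widehat c_n^{\,L}$.

Conversely, a strictly feasible $h$ satisfies (A.3) for some $a\in R_n$. Since $h\ge-\widehat\kappa\widehat\sigma_n$, this $a$ is an anchor, and $h\le\widehat h_a$. By monotonicity of $\Psi_n$, the draw associated with $h$ is at most $Z_n^*(a)$. ∎

*Proof of Proposition 4.2.* Fix $\kappa$ and $\eta$. The compact set $\kappa L_P$ lies in $\overline H_P$, so it lies within $\eta/2$ of $\kappa'K_P$ for some $\kappa'$. By Lemma A.6, $K_{P_n}\to K_P$ and $L_{P_n}\to L_P$ in Hausdorff distance. For large $n$, every point of $\kappa L_{P_n}$ is therefore within $\eta$ of a point of $\kappa'K_{P_n}$. Thus $c_L(\eta)\le c_K(2\eta)+\eta$, and $c_L=c^*$.

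In case 1, $\rho_P((\theta,t),(\theta',t))=0$, so the elements of $L_P$ depend only on $t$. By nonsingularity, each such function equals $h_u$ for some $u$ linear in $g-Pg$.

In case 2, $H_P$ and $L_P$ lie in $C(\mathcal J)$. If $\nu$ annihilates $H_P$, then $\int f_j\,d\nu(j)$ is orthogonal to every mean-zero function. It is therefore constant, and $\nu=0$. By Hahn–Banach, $\overline H_P=C(\mathcal J)$. ∎

### A.6 Proof of Theorem 5.1

By Assumption 5.1(1), $\rho_P$ is continuous. Hence $\mathbb G$ has continuous paths, and $L_P$ is bounded and equicontinuous.

*Part (a).* Fix $\kappa$ and $\eta$, and pass to a subsequence attaining $\limsup_nc_{L,n}(\kappa,\eta)$. Choose a feasible $h_n\in\kappa L_P$ whose quantile is within $1/n$ of the supremum. Choose $a_n$ with $\sup_t(\sqrt n\,v+h_n)(a_n,t)\le\eta+1/n$. Along a further subsequence $a_n\to a$, and $a\in\Theta_{\mathrm I}$ because $h_n$ is bounded. Lemma A.2 gives

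$$
\limsup_n\Psi(\sqrt n\,v+h_n+\mathbb G)\le\eta+S_a(\mathbb G)\quad\text{a.s.}
$$

By Fatou's lemma, the $(1-\alpha)$-quantiles have limsup at most $\eta+q_r[S_a(\mathbb G)]$ for every $r>1-\alpha$. Lemma A.4 allows $r\downarrow1-\alpha$.

*The limit law.* The maps $z\mapsto\Psi(\sqrt n\,v+z)$ are 1-Lipschitz. The claim follows from Assumption 3.1(1) and Lemma A.3.

*Part (b).* Let $a$ be exposed, and set $m(b)=\min_te_a(b,t)$. For $k>0$, evaluating at $\theta=a$ gives $\Psi(\sqrt n\,v+ke_a)\le0$. By Lemma A.3,

$$
\lim_n\Psi(\sqrt n\,v+ke_a+\mathbb G)\ge W_k\equiv\min_{b\in\Theta_{\mathrm I}}\big[k\,m(b)+S_b(\mathbb G)\big].
$$

If $\liminf_nY_n\ge Y$ a.s., then $\liminf_nq_r[Y_n]\ge q_r[Y]$ by Fatou's lemma. Approximating $ke_a$ within $\eta$ by an element of $H_P$ therefore gives $c_K(\eta)\ge q_{1-\alpha}[W_k]-\eta$.

As $k\to\infty$, the minimizers in $W_k$ converge to $a$. Since $b\mapsto S_b(\mathbb G)$ is continuous, $W_k\to S_a(\mathbb G)$. Let $k\to\infty$ and $\eta\downarrow0$.

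*Part (c).* Let $a\ne b$ be exposed. We first show that $S_a(\mathbb G)$ has no atoms. Approximating $e_b$ and rescaling gives $h_u$ with $Pu^2=1$ and $\min_th_u(a,t)>0$. In law, $\mathbb G=\zeta h_u+\mathbb G^\perp$, where $\zeta$ is standard normal and independent of $\mathbb G^\perp$. By (5.1), $S_a$ is strictly increasing in $\zeta$, which proves the claim.

The open set $\{z:S_a(z)>c_0>S_b(z)\}$ contains $k(e_b-e_a)$ for large $k$. That point lies in the support of $\mathbb G$, so the set has positive probability.

Suppose that $q_{1-\alpha}[S_a(\mathbb G)]\le c_0$. Then

$$
\mathrm P\Big(\min_{\theta\in\Theta_{\mathrm I}}S_\theta(\mathbb G)<c_0\Big)\ge\mathrm P\big(S_a(\mathbb G)<c_0\big)+\mathrm P\big(S_a(\mathbb G)>c_0>S_b(\mathbb G)\big)>1-\alpha.
$$

This contradicts the definition of $c_0$. Hence $q_{1-\alpha}[S_a(\mathbb G)]>c_0$, and part (b) gives $c^*>c_0$. ∎

**Lemma A.2.** *Let Assumption 5.1 hold. Along a sequence or subsequence, let $a_n\to a\in\Theta_{\mathrm I}$ and let $(h_n)$ be bounded and equicontinuous. Suppose that $\limsup_n\sup_t(\sqrt n\,v+h_n)(a_n,t)\le x$. Then, for every continuous $z$,*

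$$
\limsup_n\Psi(\sqrt n\,v+h_n+z)\le x+S_a(z).
$$

*In particular, $\mathcal K(a)$ is nonempty.*

*Proof.* Fix $\tau\ge0$ and $\theta'\in\Theta$, and let $\theta_n(s)=a_n+s(\theta'-a_n)$. The right derivative of $v(\theta_n(s),t)$ in $s$ is $D_{\theta_n(s);t}v(\theta'-\theta_n(s))/(1-s)$. Integrating up to $s=\tau/\sqrt n$ and using continuity gives, uniformly in $t$,

$$
(\sqrt n\,v+h_n+z)\big(\theta_n(\tau/\sqrt n),t\big)=(\sqrt n\,v+h_n)(a_n,t)+z(a,t)+\tau D_{a;t}v(\theta'-a)+o(1).
$$

Evaluate this at maximizers $t_n$ of the left side. Pass to a subsequence that attains the limsup and has $t_n\to t$. If $v(a,t)<0$, the first term on the right tends to $-\infty$. Otherwise $t\in\mathcal T_0(a)$, and that term has limsup at most $x$. Taking the infimum over $(\tau,\theta')$ and using (5.1) proves the bound.

With $a_n=a$ and $h_n=z=0$, the bound reads $0\le S_a(0)$. Hence $\mathcal K(a)\ne\emptyset$. ∎

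**Lemma A.3.** *Let Assumption 5.1 hold, together with (i) or (ii) of Theorem 5.1. For every continuous $z$, the map $a\mapsto S_a(z)$ is continuous on $\Theta_{\mathrm I}$, and $\Psi(\sqrt n\,v+z)\to\min_{a\in\Theta_{\mathrm I}}S_a(z)$.*

*Proof.* Lemma A.2 with $a_n=a$ and $h_n=0$ gives $\limsup_n\Psi(\sqrt n\,v+z)\le S_a(z)$ for every $a\in\Theta_{\mathrm I}$.

For the reverse bound, let $a_n$ attain the infimum in $\Psi(\sqrt n\,v+z)$. Pass to a subsequence along which $a_n\to a\in\Theta_{\mathrm I}$ and $\Psi(\sqrt n\,v+z)\to x$. We must show that $x\ge S_a(z)$.

*Case (i).* For $t\in\mathcal T_0(a)$, convexity gives $v(\theta,t)\ge D_{a;t}v(\theta-a)$. So, for every $\theta$ and every continuous $y$ that depends only on $t$,

$$
\sup_t[\sqrt n\,v(\theta,t)+y(t)]\ge S_a(y).
$$

Taking $\theta=a_n$ and $y=z(a_n,\cdot)$ gives $x\ge S_a(z)$.

The display holds for every $a\in\Theta_{\mathrm I}$. Combined with the upper bound at any $b\in\Theta_{\mathrm I}$, it gives $S_a(y)\le S_b(y)$, so $S_a(y)$ does not depend on $a$. Hence $S_b(z)=S_a(z(b,\cdot))$, which is continuous in $b$.

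*Case (ii).* Here $S_a$ is linear. Apply Lemma A.2 with $h_n=z$ and perturbation $-z$. It gives $0\le x+S_a(-z)$, so $x\ge S_a(z)$.

For fixed $(\tau,\theta')$, the maximum in (5.1) is upper semicontinuous in $a$, because $\mathcal T_0$ has a compact graph. So $a\mapsto S_a(z)$ is upper semicontinuous. Applying this to $-z$ gives continuity. ∎

### A.7 Proof of Corollary 5.1

By Lemmas A.1 and A.3, $T_n$ converges under $Q_n$ to $S_a(h_u+\mathbb G)\sim N(\Delta,\sigma^2)$. By Theorems 4.2 and 5.1(a), both critical values are at most $\sigma z_{1-\alpha}+5\varepsilon+s(\beta)+o_p(1)$ under $P$. By Lemma A.1, the same holds under $Q_n$. This proves the lower bound on power.

For the upper bound, let $w$ be bounded with $Pw=0$ and $P(wf_\lambda)>\Delta$. Set $dQ_n'=(1+(u-w)/\sqrt n)\,dP$. By Lemma A.3,

$$
\Psi(\sqrt n\,v_{Q_n'})\to\Delta-P(wf_\lambda)<0,
$$

so $Q_n'$ eventually satisfies the null.

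Under $Q_n'$, the sample log likelihood ratio of $Q_n$ to $Q_n'$ converges to $N(-Pw^2/2,Pw^2)$. The Neyman–Pearson lemma bounds the limiting power by $\Phi((Pw^2)^{1/2}-z_{1-\alpha})$. Now let $w$ approach $\Delta(f_\lambda-Pf_\lambda)/\sigma^2$ in $L^2(P)$. ∎

### A.8 Auxiliary lemmas

**Lemma A.4.** *Let $W=F(\mathbb G_P)$, where $F$ is 1-Lipschitz and $\sigma_P\le\bar\sigma$. For $s\ge0$ and $0<r<r'<1$,*

$$
\mathrm P(W>x-\bar\sigma s)\ge\Phi\big(\Phi^{-1}(\mathrm P(W>x))+s\big),\qquad q_{r'}[W]\le q_r[W]+\bar\sigma(z_{r'}-z_r).
$$

*Proof.* The Gaussian isoperimetric inequality (Borell, 1975) states that, for a Borel set $A$, the set $A+sK_P$ has inner probability at least $\Phi(\Phi^{-1}(\mathrm P(\mathbb G_P\in A))+s)$. Elements of $K_P$ have norm at most $\bar\sigma$. Take $A=\{F>x\}$ for the first claim and $A=\{F\le q_r[W]\}$ for the second. ∎

The next lemma is the extension formula of McShane (1934). Like Lemma A.6, it also applies with $\widehat P_n$ in place of $P$.

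**Lemma A.5.** *Let $E\subseteq\mathcal J$ be nonempty, and let $b:E\to\mathbb R$ satisfy $b\ge-\kappa\sigma_P$. Then*

$$
h(j)=\min\Big\{\kappa\sigma_P(j),\ \inf_{k\in E}[b(k)+\kappa\rho_P(j,k)]\Big\}
$$

*is the largest element of $\kappa L_P$ with $h\le b$ on $E$.*

*Proof.* We have $|\sigma_P(j)-\sigma_P(k)|\le\rho_P(j,k)$. So both terms in the minimum are $\kappa$-Lipschitz for $\rho_P$ and are at least $-\kappa\sigma_P(j)$. Thus $h\in\kappa L_P$, and taking $k=j$ gives $h\le b$ on $E$. Any other such element is bounded above by both terms. ∎

For a finitely supported signed measure $\nu$ on $\mathcal J$, write $\nu z=\sum_j\nu_jz(j)$. Let $\sigma_P(\nu)$ be the standard deviation of $\sum_j\nu_jf_j$. Let $\Lambda_K$ be the set of such $\nu$ with $\sum_j|\nu_j|\le1$. Let $\Lambda_L\subseteq\Lambda_K$ consist of the point masses $\pm\delta_j$ and the contrasts $(\delta_j-\delta_k)/2$.

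**Lemma A.6.** *For $B\in\{K,L\}$,*

$$
d(z,\kappa B_P)=\sup_{\nu\in\Lambda_B}[\nu z-\kappa\sigma_P(\nu)].
$$

*Consequently, for all $z$,*

$$
|d(z,\kappa B_P)-d(z,\kappa B_Q)|\le\kappa\sup_{\nu\in\Lambda_K}|\sigma_P(\nu)-\sigma_Q(\nu)|.
$$

*Proof.* For $B=K$, the distance is $\inf_u\sup_{\nu\in\Lambda_K}\nu(z-\kappa h_u)$. Here $u$ ranges over the mean-zero unit ball of $L^2(P)$, which is convex and weakly compact. Sion's theorem exchanges the infimum and supremum, and $\sup_u\nu h_u=\sigma_P(\nu)$.

For $B=L$, call the supremum $e$. It is at most the distance, because $\nu h\le\kappa\sigma_P(\nu)$ for $h\in\kappa L_P$ and $\nu\in\Lambda_L$. Conversely,

$$
|z(j)|\le\kappa\sigma_P(j)+e,\qquad|z(j)-z(k)|\le\kappa\rho_P(j,k)+2e.
$$

Apply Lemma A.5 with $E=\mathcal J$ and $b=z+e$. The resulting $h\in\kappa L_P$ satisfies $h\le z+e$. The two inequalities show that both terms in its definition are at least $z(j)-e$. Hence $\|h-z\|\le e$. ∎

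**Lemma A.7.** *Under Assumption 3.1, for $B\in\{K,L\}$:*

*(a) $\sup_{P\in\mathcal P}\mathrm E\,d(\mathbb G_P,\kappa B_P)\to0$ as $\kappa\to\infty$.*

*(b) For each fixed $\kappa$, $\sup_z|d(z,\kappa\widehat B_n)-d(z,\kappa B_P)|\to0$ in probability, uniformly in $P\in\mathcal P$.*

*Proof.* (a) Since $K_P\subseteq L_P$, it suffices to take $B=K$. Let $\pi$ map each index to a nearest point of a $\delta$-net, and put $D=\mathbb G_P-\mathbb G_P\circ\pi$. Let $\mathbb G'$ be the conditional expectation of $\mathbb G_P$ given its values on the net. Then $\mathbb G_P-\mathbb G'$ equals $D$ minus its conditional expectation, so

$$
\mathrm E\|\mathbb G_P-\mathbb G'\|\le2\omega(\delta).
$$

Let $u_1,\dots,u_m$ be an orthonormal basis for the span of the centered functions $f_j$ on the net, with $m\le N(\delta)$. Then $\mathbb G'=\sum_l\zeta_lh_{u_l}$ for a standard normal vector $\zeta$, so $\mathbb G'\in|\zeta|K_P$. Using $(x-\kappa)^+\le x^2/(4\kappa)$,

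$$
\mathrm E\,d(\mathbb G_P,\kappa K_P)\le2\omega(\delta)+\frac{N(\delta)}{4\kappa}\sup_{P,j}\sigma_P(j).
$$

The last supremum is finite by Assumption 3.1(3). Let $\kappa\to\infty$ and then $\delta\downarrow0$.

(b) For $\nu\in\Lambda_K$, the map $z\mapsto\cos(\nu z)$ is 1-Lipschitz and bounded by one. Given the data, $\nu\mathbb V_n^*$ is centered normal with standard deviation $\widehat\sigma_n(\nu)$. Therefore

$$
\sup_{\nu\in\Lambda_K}\big|e^{-\widehat\sigma_n(\nu)^2/2}-e^{-\sigma_P(\nu)^2/2}\big|\le d_{\mathrm{BL}}(\mathbb V_n^*,\mathbb G_P).
$$

Since $\sigma_P(\nu)$ is uniformly bounded, $\sup_\nu|\widehat\sigma_n(\nu)-\sigma_P(\nu)|\to0$ in probability, uniformly in $P$. Lemma A.6 completes the proof. ∎

## References

Andrews, I. and A. Mikusheva (2016). Conditional inference with a functional nuisance parameter. *Econometrica* 84.

Bei, X. (2024). Local linearization based subvector inference in moment inequality models. *Journal of Econometrics* 238.

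Belloni, A., V. Chernozhukov, I. Fernández-Val and C. Hansen (2017). Program evaluation and causal inference with high-dimensional data. *Econometrica* 85.

Berger, R. and D. Boos (1994). P values maximized over a confidence set for the nuisance parameter. *Journal of the American Statistical Association* 89.

Bogachev, V. (1998). *Gaussian Measures*. American Mathematical Society.

Borell, C. (1975). The Brunn–Minkowski inequality in Gauss space. *Inventiones Mathematicae* 30.

Budanova, S. and E. Mbakop (2026). Inference on linear programs via feasibility testing. arXiv:2610.25453.

Bugni, F., I. Canay and X. Shi (2017). Inference for subvectors and other functions of partially identified parameters in moment inequality models. *Quantitative Economics* 8.

Cox, G., X. Shi and Y. Shimizu (2025). Testing inequalities linear in nuisance parameters. arXiv:2510.27633.

DiCiccio, T. and J. Romano (1990). Nonparametric confidence limits by resampling methods and least favorable families. *International Statistical Review* 58.

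Fang, Z. and A. Santos (2019). Inference on directionally differentiable functions. *Review of Economic Studies* 86.

Gauvin, J. and F. Dubeau (1982). Differential properties of the marginal function in mathematical programming. *Mathematical Programming Study* 19.

Hong, H. and J. Li (2018). The numerical delta method. *Journal of Econometrics* 206.

Kaido, H., F. Molinari and J. Stoye (2019). Confidence intervals for projections of partially identified parameters. *Econometrica* 87.

Kaido, H., F. Molinari and J. Stoye (2022). Constraint qualifications in partial identification. *Econometric Theory* 38.

Laber, E. and S. Murphy (2011). Adaptive confidence intervals for the test error in classification. *Journal of the American Statistical Association* 106.

Loh, I. (2024). Inference under partial identification with minimax test statistics. arXiv:2401.13057, version of November 2026.

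Marcoux, M., T. Russell and Y. Wan (2024). A simple specification test for models with many conditional moment inequalities. *Journal of Econometrics* 242.

McCloskey, A. (2017). Bonferroni-based size-correction for nonstandard testing problems. *Journal of Econometrics* 200.

McShane, E. (1934). Extension of range of functions. *Bulletin of the American Mathematical Society* 40.

Namkoong, H. (2026). Empirical likelihood for nonsmooth functionals. arXiv:2603.27743.

Romano, J., A. Shaikh and M. Wolf (2014). A practical two-step method for testing moment inequalities. *Econometrica* 82.

Silvapulle, M. (1996). A test in the presence of nuisance parameters. *Journal of the American Statistical Association* 91.

Sion, M. (1958). On general minimax theorems. *Pacific Journal of Mathematics* 8.

van der Vaart, A. and J. Wellner (1996). *Weak Convergence and Empirical Processes*. Springer.
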